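\documentclass[10pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{{\varepsilon}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}

\begin{document}
\baselineskip 13pt

\title[Gauge equivalence and reflected rays]{Gauge Equivalence and Reflected Rays in Long-Range Magnetic Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short time-dependent proof of the theorem of Eskin and Isozaki that, outside a bounded convex obstacle in $\R^n$, $n\ge2$, the gauge class of the S-matrix determines the gauge class of a Schr\"odinger operator with a long-range magnetic potential. The long-range part of the potential is read off from one reflection at the obstacle, and no nondegeneracy condition on it is needed.
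\end{abstract}

\maketitle

\section{Introduction}

Let the obstacle $\mathcal O\subset\R^n$, $n\ge 2$, be a nonempty bounded open set with smooth boundary. Put $K=\overline{\mathcal O}$, and suppose that $\Omega=\R^n\setminus K$ is connected. We study the Dirichlet realization in $L^2(\Omega)$ of
$$
H=(D-A(x))^2+V(x),\qquad D=-i\nabla,
$$
with real coefficients in $C^\infty(\overline\Omega)$. Fix $\e_0>0$, write $\langle x\rangle=(1+|x|^2)^{1/2}$, and call $F$ {\it short-range} if $\partial^\alpha F=O(\langle x\rangle^{-1-\e_0-|\alpha|})$ for all $\alpha$. The potential $V$ is to be short-range, and
\begin{equation}\label{class}
A=A_0+A_1\quad\mbox{for large }|x|,\qquad x\cdot A_0(x)=0,
\end{equation}
where $A_1$ is short-range and $A_0\in C^\infty(\R^n\setminus\{0\})$ is homogeneous of degree $-1$.

Let $H_0=-\Delta$ in $\R^n$, and let $J$ be the restriction to $\Omega$. The wave operators $W_\pm$ are the strong limits of $e^{itH}Je^{-itH_0}$ as $t\to\pm\infty$. They exist (cf. \cite{LoTh87} and \S2), are isometric, and intertwine $H_0$ and $H$. We work with the scattering operator $S=W_+^*W_-$, whose fibres are the S-matrices $\widehat S(\lambda)$, $\lambda>0$.

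\begin{definition}
Let $\mathcal L$ consist of the real $L\in C^\infty(\overline\Omega)$ with $\partial^\alpha L=O(\langle x\rangle^{-\e_0-|\alpha|})$ for all $\alpha$. A {\it gauge} is a function $g\in C^\infty(\overline\Omega)$ of modulus one which for large $|x|$ equals $\gamma e^{iL}$, where $L\in\mathcal L$ and $\gamma\in C^\infty(\R^n\setminus\{0\})$ is homogeneous of degree $0$.
\end{definition}

Thus $\gamma=e^{i\psi(x/|x|)}$ if $n\ge3$, and $\gamma=e^{im\theta+i\varphi(\theta)}$, $m\in\Z$, if $n=2$. Every such $\gamma$ agrees near infinity with a gauge (for $n=2$, let the gauge wind around a point of $\mathcal O$). The operator $H'=gHg^{-1}$ has potentials $A-ig^{-1}\nabla g$ and $V$, and its scattering operator is
\begin{equation}\label{cov}
S'=\gamma(D)\,S\,\gamma(-D)^{-1}
\end{equation}
(cf. \cite{RoYa02}, \cite{Ju05} and \S2). We call $H$ and $H'$ {\it gauge equivalent}, and likewise any two scattering operators related by (\ref{cov}).

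When two operators $H^{(1)},H^{(2)}$ are compared, we require
\begin{equation}\label{rapid}
|dA^{(1)}-dA^{(2)}|+|V^{(1)}-V^{(2)}|=O(|x|^{-N})\ \ \forall N,\qquad\mbox{if }n=2.
\end{equation}
This follows from the assumption in \cite{EI} that $A_1^{(1)}-A_1^{(2)}$ and $V^{(1)}-V^{(2)}$ decrease rapidly. Indeed, in the plane $A_0$ has the form $c(\theta)d\theta$ and is closed, and a rapidly decreasing function with bounded second derivatives has a rapidly decreasing gradient.

The main theorem of Eskin and Isozaki (\cite{EI}, Theorems 3.4 and 4.3), which extends their work with O'Dell \cite{EIO}, states that outside a convex obstacle the gauge class of $S$ determines that of $H$. They assume that the flux of $A_0$ is not in $2\pi\Z$ if $n=2$, and that $dA_0\ne0$ if $n\ge3$. Their argument imports two bodies of results. The magnetic field and $V$ are taken from the high-velocity asymptotics of \cite{Nic00}, \cite{We02}, \cite{BaWe09}, which go back to \cite{EnWe95}. Then $A_0$ is found from the diagonal singularity of the scattering amplitude \cite{RoYa02}, \cite{Ya06}, \cite{EIO}, separately for $n=2$ and $n\ge3$. Ballesteros and Weder \cite{BaWe15} later pointed out that $V$ and $A_0$ are mixed in the second term of the high-velocity asymptotics, so that the quoted results do not give $V$ while $A_0$ is unknown. For $n=2$ they recover $V$ when $A_0$ is known and, under conditions on the magnetic field, $A_0$ when $V$ is known.

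The purpose of this note is to prove the theorem with neither of these tools. We concentrate a free wave packet at a point $p$ by a dilation. It then moves along rays issuing from $p$, so that in the radial gauge centred at $p$ it is an approximate solution for all times (\S2). Points $p\in\Omega$ give the integrals of $A$ over lines, and points $p\in\partial\Omega$ give its integrals over reflected rays, both modulo $2\pi$ (\S3). The two legs of a reflected ray can be made to coalesce, which removes the ambiguity and determines $A_0$. Only then do we turn to $V$. The result is Theorems \ref{equal} and \ref{main}, in which the conditions on the flux and on $dA_0$ are absent. Beyond textbook analysis, the proof quotes only Helgason's support theorem, which is used for $n=2$ as in \cite{EI}. Nonconvex obstacles are discussed in \S5.

Several ideas are borrowed. Writing a transversal potential in terms of angular momenta is due to Loss and Thaller \cite{LoTh87}; see \cite{Ju05} for this gauge in inverse scattering. Reflected rays were used by Majda \cite{Ma76} to find the convex hull of an obstacle, and by Eskin \cite{Es13} to detect fluxes modulo $2\pi$. The quadratic error in (\ref{born}) is the familiar feature of variational formulas for scattering amplitudes \cite{Ko48}.

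\section{Wave packets in the radial gauge}

We begin with two standard facts on free motion. Inner products are linear in the first argument, the Fourier transform is unitary, and $\mathcal F$ is the space of $f$ with $\hat f\in C_0^\infty(\R^n\setminus\{0\})$. If $f\in\mathcal F$ and $\mathcal N$ is an open set containing ${\rm supp}\,\hat f$, integration by parts in the Fourier integral gives, for all $\alpha$ and $N$,
\begin{equation}\label{nsp}
|\partial_x^\alpha e^{-itH_0}f(x)|\le C_{\alpha N}(1+|t|+|x|)^{-N},\qquad x\notin 2t\mathcal N.
\end{equation}
Next, for a bounded Borel function $F$,
\begin{equation}\label{vel}
e^{itH_0}F(x/2t)e^{-itH_0}=e^{-i|x|^2/4t}F(D)e^{i|x|^2/4t}\longrightarrow F(D)
\end{equation}
strongly as $|t|\to\infty$. Suppose that $g,\gamma$ are bounded, $\gamma$ is homogeneous of degree $0$, and $g-\gamma\to0$ at infinity. Using (\ref{vel}) for $\gamma$ and (\ref{nsp}) for $g-\gamma$, we obtain for $f\in\mathcal F$, hence for all $f\in L^2$,
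\begin{equation}\label{asy}
\|g\,e^{-itH_0}f-e^{-itH_0}\gamma(\pm D)f\|\to0,\qquad t\to\pm\infty.
\end{equation}

Extend $A$ and $V$ smoothly to $\R^n$. For $p\in\R^n$ and $k\ge1$ put
$$
\Phi_p(\xi)=\int_0^\infty A(p+s\xi)\cdot\xi\,ds,\qquad U_kf(x)=k^{n/2}f(k(x-p)).
$$
In the proofs of \S\S2 and 3 we take $p$ as the origin and write $\Phi=\Phi_p$. For any choice of origin, (\ref{class}) implies, with $\e=\min(\e_0,1)$,
\begin{equation}\label{sym}
\partial^\alpha A=O(\langle x\rangle^{-1-|\alpha|}),\qquad
\partial^\alpha(x\cdot A)=O(\langle x\rangle^{-\e-|\alpha|}).
\end{equation}
So $\Phi$ is continuous for $\xi\ne0$ and homogeneous of degree $0$, and the smooth function
$$
\Lambda(x)=\int_0^1x\cdot A(sx)\,ds
$$
satisfies $\Lambda-\Phi\to0$ at infinity. The following lemma provides all the approximate solutions that we need.

\begin{lemma}\label{packet}
Let $f\in\mathcal F$ and $v_k(t)=e^{i\Lambda}e^{-itH_0}U_kf$. Then, with $H$ acting as a differential operator in $\R^n$,
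$$
\int_{-\infty}^\infty\|(i\partial_t-H)v_k(t)\|_{L^2(\R^n)}\,dt\le C/k.
$$
\end{lemma}

{\bf Proof:} Choose $c>0$ with $|\xi|>c$ on ${\rm supp}\,\hat f$. Since $e^{-itH_0}U_k=U_ke^{-ik^2tH_0}$, (\ref{nsp}) shows that the norm of $e^{-itH_0}U_kf$ over $|x|\le 2ck|t|$ is at most $C\langle k^2t\rangle^{-2}$. Hence
\begin{equation}\label{decay}
\|\langle x\rangle^{-1-\e}e^{-itH_0}U_kf\|\le C\langle kt\rangle^{-1-\e}.
\end{equation}
The potential $\tilde A=A-\nabla\Lambda$ satisfies $x\cdot\tilde A=0$, and so $\tilde A(0)=0$. By (\ref{sym}),
$$
|\partial^\alpha\Lambda(x)|\le C\int_0^1s^{|\alpha|-1}\langle sx\rangle^{-\e-|\alpha|}ds\le C\langle x\rangle^{-|\alpha|},\qquad|\alpha|\ge1.
$$
Thus $|\tilde A|/|x|$, $|\tilde A|^2$ and ${\rm div}\,\tilde A$ are bounded by $C\langle x\rangle^{-2}$. Now
$$
(i\partial_t-H)v_k=e^{i\Lambda}\big(2\tilde A\cdot D-i\,{\rm div}\,\tilde A-|\tilde A|^2-V\big)e^{-itH_0}U_kf,
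$$
and $x\cdot\tilde A=0$ gives
$$
\tilde A\cdot D=\sum_{j,l}\frac{x_l\tilde A_j}{|x|^2}M_{lj},\qquad M_{lj}=x_lD_j-x_jD_l.
$$
The $M_{lj}$ commute with $H_0$ and $U_k$ and preserve $\mathcal F$. Apply (\ref{decay}) to $f$ and to the $M_{lj}f$, and integrate in $t$.
\qed

\medskip
This also justifies the facts recalled in \S1. If $v_1$ is cut off near $K$, its error remains integrable by (\ref{nsp}). Cook's method and (\ref{asy}) then give the existence of $W_\pm$ on the dense sets $e^{i\Phi(\pm D)}\mathcal F$. By (\ref{asy}) again, the wave operators of $gHg^{-1}$ are $gW_\pm\gamma(\pm D)^{-1}$, which proves (\ref{cov}).

\section{Straight and reflected rays}

The contractions $S_k=U_k^{-1}SU_k$ depend only on $S$ and $p$. We compute their limits as $k\to\infty$, first when $p$ lies outside the obstacle.

\begin{lemma}\label{line}
Let $p\in\Omega$, and let $\Gamma_p$ be the open cone of all $\xi\neq0$ such that the line $p+\R\xi$ misses $K$.

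{\rm (i)} If $f\in L^2$ and $\hat f=0$ outside $\Gamma_p$, then $S_kf\to e^{i(\Phi_p(D)-\Phi_p(-D))}f$.

{\rm (ii)} If two operators in $\Omega$ have the same $A$ and the same $S$, then
$$
\int_{-\infty}^\infty(V^{(2)}-V^{(1)})(p+s\xi)\,ds=0,\qquad\xi\in\Gamma_p.
$$
\end{lemma}

{\bf Proof:} Let $\hat f\in C_0^\infty(\Gamma_p)$ and $f_\pm=e^{i\Phi(\pm D)}f$. Take an open set $\mathcal N\supset{\rm supp}\,\hat f$ with compact closure in $\Gamma_p$. The closed cone $\R\overline{\mathcal N}$ misses $K$. So there is a real smooth $\chi$, vanishing near $K$, such that ${\rm supp}\,(1-\chi)$ is compact and misses this cone. On that support $v_k$ and $\nabla v_k$ are $O(k^{-N}\langle t\rangle^{-N})$ for all $N$, by (\ref{nsp}). Put $z=\chi v_k\in D(H)$ and $r=(i\partial_t-H)z$. Lemma \ref{packet} and (\ref{asy}) give
$$
\int\|r(t)\|\,dt\le C/k,\qquad \lim_{t\to\pm\infty}e^{itH}z(t)=W_\pm U_kf_\pm .
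$$
Let $u(t)=e^{-itH}W_-U_kf_-$. Since $\partial_t(e^{itH}z)=-ie^{itH}r$, we have $\|u(t)-z(t)\|\le C/k$ and $\partial_t(u,z)=i(u,r)$. Integration in $t$ yields
\begin{equation}\label{born}
(S_kf_-,f_+)-\|f\|^2=i\int(u,r)\,dt=i\int(z,r)\,dt+O(k^{-2}).
\end{equation}
In particular $(S_kf_-,f_+)\to\|f\|^2$. As $\|S_k\|\le1$ and $\|f_\pm\|=\|f\|$, it follows that $S_kf_-\to f_+$. The functions $f_-$ are dense among those allowed in (i), so (i) holds.

In (ii), $z$ and $f_\pm$ are the same for both operators, and $r^{(1)}-r^{(2)}=(V^{(2)}-V^{(1)})z$. Put $Q=\chi^2(V^{(2)}-V^{(1)})$. Subtract the two identities (\ref{born}), multiply by $k$, and set $s=kt$:
$$
\int\big(Q(x/k)e^{-iksH_0}f,\,e^{-iksH_0}f\big)\,ds=O(1/k).
$$
The integrand is bounded by $C\langle s\rangle^{-1-\e}$ by (\ref{decay}), and for $s\ne0$ it tends to $(Q(2sD)f,f)$ by (\ref{vel}). Therefore
$$
\int|\hat f(\xi)|^2\Big(\int Q(2s\xi)\,ds\Big)d\xi=0.
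$$
Here $\chi=1$ on the lines of integration, the inner integral is continuous in $\xi$, and $\hat f\in C_0^\infty(\Gamma_p)$ is arbitrary. This proves (ii).
\qed

\medskip
Now we place $p$ on the boundary. At the scale $1/k$ the obstacle looks like a half-space, and the method of images applies.

\begin{lemma}\label{refl}
Let $|\nu|=1$, and let $p$ be a point of $K$ where $x\cdot\nu$ is maximal. Put $R\xi=\xi-2(\xi\cdot\nu)\nu$ and $Rf=f\circ R$. If $f\in L^2$ and $\hat f(\xi)=0$ for $\xi\cdot\nu\ge0$, then
$$
S_kf\to-R\,e^{i(\Phi_p(RD)-\Phi_p(-D))}f .
$$
\end{lemma}

{\bf Proof:} Take $\nu=(0,\dots,0,1)$, so that $E=\{x_n>0\}\subset\Omega$. Let $\hat f\in C_0^\infty(\{\xi_n<0\})$, and put
$$
f_-=e^{i\Phi(-D)}f,\qquad f_+=-e^{i\Phi(D)}Rf .
$$
As in the preceding proof, it suffices to show that $(S_kf_-,f_+)\to\|f\|^2$.

Form $v_k$ from the odd function $f-Rf$. Then $v_k=0$ on $\partial E$, and (\ref{asy}) with $g=1_Ee^{i\Lambda}$ shows that $e^{itH}1_Ev_k(t)\to W_\pm U_kf_\pm$ as $t\to\pm\infty$. Let $u(t)=e^{-itH}W_-U_kf_-$. By the intertwining property, $u(t)\in D(H)=H^2(\Omega)\cap H_0^1(\Omega)$ and $\|Hu(t)\|\le Ck^2$, so that $\|\nabla u(t)\|\le Ck$. Green's formula in $E$ gives
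$$
\big|\partial_t(u,v_k)_{L^2(E)}\big|\le\|f\|\,\|(i\partial_t-H)v_k\|+\int_{\partial E}|u|\,|\partial_nv_k|\,dx'.
$$
Extend $u$ by zero to $K$, and put $u_k(\tau)=U_k^{-1}u(\tau/k^2)$ and $w(\tau)=e^{-i\tau H_0}(f-Rf)$. We integrate in $t$, use Lemma \ref{packet}, and substitute $\tau=k^2t$, $y=kx$:
\begin{equation}\label{bdry}
\big|(S_kf_-,f_+)-\|f\|^2\big|\le\frac Ck+\iint|u_k(\tau,y',0)|\,|\partial_nw(\tau,y',0)|\,dy'd\tau.
\end{equation}
The factor $\partial_nw(\tau,y',0)$ does not depend on $k$, and it decreases rapidly in $(\tau,y')$ by (\ref{nsp}) with $\mathcal N=\{\xi_n\ne0\}$. The $u_k(\tau)$ are bounded in $H^1(\R^n)$ uniformly in $k$ and $\tau$, so their traces on $y_n=0$ are bounded in $L^2(\R^{n-1})$. Fix $\rho,\delta>0$. Since $\partial E$ is tangent to $\partial\Omega$ at $0$, the disc $\{|y'|\le\rho,\ y_n=-\delta\}$ lies in $k\mathcal O$ for large $k$. There $u_k=0$, whence
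$$
\int_{|y'|\le\rho}|u_k(\tau,y',0)|^2dy'\le\delta\,\|\partial_nu_k(\tau)\|^2\le C\delta .
$$
So the traces tend to $0$ in $L^2_{loc}$, uniformly in $\tau$, and the right-hand side of (\ref{bdry}) tends to $0$.
\qed

\section{The case of a convex obstacle}

We recall two facts about the X-ray transform in the plane.

\begin{lemma}\label{xray}
Let $F$ be continuous on $\R^2$.

{\rm (i)} If $F=O(|x|^{-1-\e})$ and its integral over every line is zero, then $F=0$.

{\rm (ii)} If $F=O(|x|^{-N})$ for all $N$ and its integral is zero over every line missing a given compact convex set, then $F=0$ outside that set.
\end{lemma}

{\bf Proof:} Part (ii) is the support theorem (\cite{He99}, Chapter I, Theorem 2.6 and Corollary 2.8). In (i), polar coordinates show that $|F|*|x|^{-1}$ is bounded and that $F*|x|^{-1}=0$. The Fourier transform of $|x|^{-1}$ is $|\xi|^{-1}$, so each $f\in\mathcal F$ equals $|x|^{-1}*h$ for some $h\in\mathcal F$. Hence $F*f=0$. Thus ${\rm supp}\,\widehat F\subset\{0\}$, and $F$ is a polynomial tending to zero at infinity.
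\qed

\medskip
The next theorem treats equal scattering operators. It contains Theorems 3.2 and 4.1 of \cite{EI}.

\begin{theorem}\label{equal}
Let $n\ge2$, let $\mathcal O$ be convex, and let $H^{(1)},H^{(2)}$ be operators in $\Omega$ as in \S1 satisfying (\ref{rapid}). If $S^{(1)}=S^{(2)}$, then
$$
A_0^{(1)}=A_0^{(2)},\qquad A^{(2)}-A^{(1)}=\nabla L\ \ \mbox{with}\ L\in\mathcal L,\qquad V^{(1)}=V^{(2)}.
$$
\end{theorem}

{\bf Proof:} Put $a=A^{(2)}-A^{(1)}$, $a_0=A_0^{(2)}-A_0^{(1)}$, $b=da$ and $\Psi_p=\Phi_p^{(2)}-\Phi_p^{(1)}$.

{\it The magnetic field.} By Lemma \ref{line} (i) and the continuity of $\Psi_p$,
$$
\int_{-\infty}^\infty a(p+s\xi)\cdot\xi\,ds=\Psi_p(\xi)-\Psi_p(-\xi)\in2\pi\Z
$$
for every line missing $K$. Since $\nabla a=O(|x|^{-2})$, we may differentiate in $p$ in any direction $\eta$, and the derivative must vanish. Subtracting $\int\partial_s\big(a(p+s\xi)\cdot\eta\big)ds=0$, we find
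$$
\int_{-\infty}^\infty b_{p+s\xi}(\eta,\xi)\,ds=0.
$$
Thus the restriction of $b$ to any two-dimensional plane, viewed as a function, has zero integral over all lines of that plane which miss $K$. If $n=2$, Lemma \ref{xray} (ii) gives $b=0$ in $\Omega$. If $n\ge3$ and $x\in\Omega$, the planes through $x$ that miss $K$ form an open set, which is nonempty by convexity. By Lemma \ref{xray} (i), the bilinear form $b_x$ vanishes on each of them. So again $b=0$ in $\Omega$.

{\it The long-range part.} Let $\nu,\eta$ be orthogonal unit vectors, take $p$ as in Lemma \ref{refl}, and put $\omega(s)=\nu\cos s+\eta\sin s$. Let $0<s<\pi/2$. The vector $\xi=-\omega(-s)$ satisfies $\xi\cdot\nu<0$ and $R\xi=\omega(s)$, so that lemma gives
$$
\Psi_p(\omega(s))-\Psi_p(\omega(-s))\in2\pi\Z .
$$
The sector $\{p+r\omega(\sigma):0<r\le\rho,\ |\sigma|\le s\}$ lies in $\Omega$, where $b=0$. By Stokes' theorem the last difference equals
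$$
\lim_{\rho\to\infty}\int_{-s}^s\rho\,a(p+\rho\omega(\sigma))\cdot\omega'(\sigma)\,d\sigma=\int_{-s}^sa_0(\omega(\sigma))\cdot\omega'(\sigma)\,d\sigma .
$$
This multiple of $2\pi$ tends to $0$ with $s$, so it is zero for small $s$. Dividing by $2s$ and letting $s\to0$, we get $a_0(\nu)\cdot\eta=0$. Since also $a_0(\nu)\cdot\nu=0$, we conclude that $a_0=0$.

{\it The gauge.} Now $a$ is closed and short-range. Take the origin in $\mathcal O$, so that $sx\in\overline\Omega$ for $x\in\overline\Omega$ and $s\ge1$, and put
$$
L(x)=-\int_1^\infty x\cdot a(sx)\,ds .
$$
Then $L\in\mathcal L$, and $da=0$ gives $\nabla L=-\int_1^\infty\partial_s\big(s\,a(sx)\big)ds=a$.

{\it The electric potential.} The operator $e^{-iL}H^{(2)}e^{iL}$ has potentials $A^{(1)},V^{(2)}$. By (\ref{cov}) its scattering operator is $S^{(2)}=S^{(1)}$. Lemma \ref{line} (ii) shows that $V^{(2)}-V^{(1)}$ has zero integral over every line missing $K$. Hence it vanishes in $\Omega$: we use Lemma \ref{xray} (ii) if $n=2$, and Lemma \ref{xray} (i) on the planes missing $K$ if $n\ge3$.
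\qed

\medskip
We arrive at the main result, which contains Theorems 3.4 and 4.3 of \cite{EI}.

\begin{theorem}\label{main}
Let $n\ge2$, let $\mathcal O$ be convex, and let $H^{(1)},H^{(2)}$ be operators in $\Omega$ as in \S1 satisfying (\ref{rapid}). Then $S^{(1)}$ and $S^{(2)}$ are gauge equivalent if and only if $H^{(1)}$ and $H^{(2)}$ are.
\end{theorem}

{\bf Proof:} One direction is (\ref{cov}). Conversely, let $S^{(2)}=\gamma(D)S^{(1)}\gamma(-D)^{-1}$, and take a gauge $g$ equal to $\gamma$ near infinity. The operator $gH^{(1)}g^{-1}$ satisfies (\ref{class}), has the same $dA$ and $V$ as $H^{(1)}$, and has scattering operator $S^{(2)}$. By Theorem \ref{equal}, $H^{(2)}=(e^{iL}g)H^{(1)}(e^{iL}g)^{-1}$ for some $L\in\mathcal L$.
\qed

\section{The case of arbitrary obstacles}

Convexity was not used in \S\S2 and 3. This leads to the following supplement, which contains Theorems 3.3 and 4.2 of \cite{EI}.

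\begin{theorem}\label{general}
Let $H^{(j)}$, $j=1,2$, be operators as in \S1 outside arbitrary obstacles $K^{(j)}$, and assume (\ref{rapid}). If $S^{(1)}=S^{(2)}$, then $K^{(1)}$ and $K^{(2)}$ have the same convex hull, and $A_0^{(1)}=A_0^{(2)}$.
\end{theorem}

{\bf Proof:} Suppose that the maximum of $x\cdot\nu$ over $K^{(1)}$, attained at $p$, exceeds its maximum over $K^{(2)}$. Lines through $p$ nearly orthogonal to $\nu$ miss $K^{(2)}$. Choose $f\ne0$ with $\hat f$ supported in such directions and in $\xi\cdot\nu<0$. By Lemma \ref{line} for $H^{(2)}$, the Fourier transform of $\lim S_kf\neq0$ is supported in $\xi\cdot\nu<0$. By Lemma \ref{refl} for $H^{(1)}$, it is supported in $\xi\cdot\nu>0$. This contradiction, and its counterpart with the indices exchanged, show that the hulls coincide.

The first step in the proof of Theorem \ref{equal} now gives $b=0$ outside the common hull. In the second step, take for $p$ an extreme point of the hull at which $x\cdot\nu$ is maximal. It belongs to both $K^{(j)}$, and the sector lies outside the hull. Hence $a_0=0$ as before.
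\qed

\medskip
In particular, the convex obstacle in Theorem \ref{equal} need not be known in advance.

We close with the conjecture in \cite{EI} that convexity can be dropped altogether. Theorem 2.1 of \cite{EI} states, for arbitrary obstacles and under conditions (1.2)--(1.6) of that paper (with (2.7), (2.8) if $n=2$), that $S^{(1)}=S^{(2)}$ and $A_0^{(1)}=A_0^{(2)}$ together imply the equality of the domains and the gauge equivalence of the operators. For nonconvex obstacles that theorem rests on the boundary control method, and it is neither reproved nor used above. Theorem \ref{general} shows that its hypothesis $A_0^{(1)}=A_0^{(2)}$ holds automatically. The gauge $g$ in the proof of Theorem \ref{main} changes neither $A_1$ nor $V$ near infinity, so the same reduction applies. The conjecture therefore follows from Theorem 2.1 of \cite{EI} combined with Theorem \ref{general}.

\end{document}
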